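# Littlewood–Richardson filtrations of induced Specht modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathas proved that inducing a Specht module of a cyclotomic Hecke algebra by one step gives a module with an explicit Specht filtration. We prove this for induction from every standard parabolic subalgebra, in every level, over every commutative ring and for all parameters. The factors are indexed by Littlewood–Richardson tableaux. The proof constructs one basis of the Hecke algebra that controls both induction and restriction, and it lifts to cyclotomic Schur algebras.

## 1. Introduction

Let $H_n$ be a degenerate or non-degenerate Hecke algebra of type $G(\ell,1,n)$ over a commutative ring $R$. Let $\Lambda_n$ be the set of $\ell$-multipartitions of $n$, and let $S(\mu)$ be the Specht module of $\mu\in\Lambda_n$. Write $\mathcal A_m$ for the Hecke algebra of $\mathfrak S_m$, which is the case $\ell=1$. The standard parabolic subalgebras of $H_N$ are
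$$H_n\otimes\mathcal A_{m_1}\otimes\dots\otimes\mathcal A_{m_k},\qquad n+m_1+\dots+m_k=N.$$

### Previously known results

Mathas [M1] proved that $S(\mu)\otimes_{H_n}H_{n+1}$ has an explicit filtration with factors $S(\mu\cup\alpha)$, one for each addable node $\alpha$. This one-step theorem has since been refined.

* Hu and Mathas [HM2] proved the graded version conjectured in [BKW]. Evseev and Mathas [EM] proved graded branching rules for KLR algebras of affine types $A$ and $C$.
* Wada [W] proved the one-step induction and restriction theorems for Weyl modules of cyclotomic $q$-Schur algebras.
* One-step restriction is treated in [BKW, GKT, M2]. Muth [Mu] filtered multi-step restrictions using skew Specht modules for affine KLR algebras.

For general parabolic subalgebras, I know of Specht filtrations in the following cases.

* Level one is classical and goes back to James and Peel [JP].
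* For Iwahori–Hecke algebras of types $A$ and $B$, so $\ell\le2$, one can use induction and restriction of Kazhdan–Lusztig cells [G, GIP].
* Over $\mathbb C$, for suitable parameters, one can use Cherednik algebras and the KZ functor [BE, Ro, Sh], or parabolic category $\mathcal O$ in the degenerate case [BK1].

These methods do not cover general level in positive characteristic or over the integers.

### New results

Fix $N=n+m$, and put $H=H_N$ and $P=H_n\otimes\mathcal A_m\subseteq H$. For $\lambda\in\Lambda_N$, $\mu\in\Lambda_n$ and a partition $\nu$ of $m$, define
$$s_{\lambda/\mu}=\prod_{i=1}^{\ell}s_{\lambda^{(i)}/\mu^{(i)}},\qquad c^\lambda_{\mu\nu}=\langle s_{\lambda/\mu},s_\nu\rangle .$$
This product of skew Schur functions is zero unless $\mu\subseteq\lambda$. In Theorems 1–3, the ring, the level and the parameters are arbitrary.

**Theorem 1.**

(a) *The module $(S(\mu)\boxtimes S(\nu))\otimes_PH$ has an explicit Specht filtration in which $S(\lambda)$ occurs $c^\lambda_{\mu\nu}$ times. The factors can be put in any order in which more dominant multipartitions occur lower.*

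(b) *The restriction of $S(\lambda)$ to $P$ has an explicit filtration with factors $S(\mu)\boxtimes S(\nu)$, each occurring $c^\lambda_{\mu\nu}$ times.*

(c) *Induction from, and restriction to, every standard parabolic subalgebra preserve the property of having a Specht filtration. In both directions, the multiplicity linking $S(\lambda)$ and $S(\mu)\boxtimes S(\nu^1)\boxtimes\dots\boxtimes S(\nu^k)$ is $\langle s_{\lambda/\mu},s_{\nu^1}\cdots s_{\nu^k}\rangle$.*

The main theorem of [M1], including its basis, is the case $m=1$ of (a). Part (a) does not follow by iterating that theorem. Iteration only treats $S(\mu)\boxtimes\mathcal A_m$, and Specht filtrations do not pass to subquotients.

Theorem 1 comes from a basis of $H$ (Theorem 4.3), which also gives the next two results. Here $M^{\rm op}$ is the right module $M$ made into a left module by the standard anti-involution.

**Theorem 2.** *The $(H,P)$-bimodule $H$ has a filtration with factors $S(\lambda)^{\rm op}\otimes_R(S(\mu)\boxtimes S(\nu))$, each occurring $c^\lambda_{\mu\nu}$ times.*

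**Theorem 3.** *Parts (a) and (b) of Theorem 1 hold for Weyl modules of cyclotomic Schur algebras, with the functors defined in §6.*

Wada's filtrations are the case $m=1$ of Theorem 3. These three theorems are ungraded. As a complement, Theorem 4 in §7 extends the graded theorem of [HM2] to an $m$-step bimodule filtration.

The main claim of novelty is Theorems 1–3 and the basis behind them. To my knowledge, even the existence of these filtrations is new for $\ell\geq3$ and general $m$ over fields of positive characteristic. My account of the literature is from memory.

**Credit for ideas.** Lemma 3.4 extends the factorisation used in [M1]. The other results of §3 are essentially due to Murphy and to Dipper, James and Mathas [DJM]. I prove them in order to treat the degenerate case at the same time. Controlling restriction through the generic semisimple algebra is as in [M2]. Reading one matrix as a tableau in two ways is the idea behind the "pictures" of [JP, Z].

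## 2. Notation and quoted results

Let $q\in R^\times$ and $Q_1,\dots,Q_\ell\in R$. The algebra $H_N$ is generated by $T_1,\dots,T_{N-1}$ and commuting elements $L_1,\dots,L_N$. The relations are the braid relations,
$$(T_i-q)(T_i+1)=0,\qquad \prod_s(L_1-Q_s)=0,\qquad T_iL_k=L_kT_i\quad(k\ne i,i+1),$$
and $L_{i+1}=q^{-1}T_iL_iT_i$. In the degenerate case $q=1$, and the last relation becomes $L_{i+1}=T_iL_iT_i+T_i$. We set $H_0=R$. The anti-involution $*$ fixes all generators.

For a polynomial $f$ in the $L_k$, the relations give
$$T_if-f^{s_i}T_i=\kappa_i\,\frac{f-f^{s_i}}{L_{i+1}-L_i},\tag{2.1}$$
where $\kappa_i=(q-1)L_{i+1}$, or $\kappa_i=1$ in the degenerate case. For $y\in\mathcal A_m$, let $y'\in H$ be its image under $T_i\mapsto T_{n+i}$. It commutes with $H_n$.

Permutations act on the right, and $[a]=\{1,\dots,a\}$.

A *row* is a pair $r=(i,s)$ with $i\ge1$ and $s\in[\ell]$. Its *level* is $s$. Rows are ordered first by level and then by $i$. A multicomposition $\gamma$ has row lengths $\gamma_r\geq0$ and is identified with its diagram. We write $\alpha\unrhd\beta$ if $\sum_{r'\le r}\alpha_{r'}\ge\sum_{r'\le r}\beta_{r'}$ for all $r$.

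Let $\mathfrak t^\gamma$ be the tableau with $1,2,\dots$ entered along the rows of $\gamma$ in order, and let $\mathfrak S_\gamma$ be its row stabiliser. Put
$$a_s(\gamma)=\sum_{i<s}|\gamma^{(i)}|,\qquad u_\gamma=\prod_{s=2}^\ell\prod_{k=1}^{a_s(\gamma)}(L_k-Q_s),\qquad x_\gamma=\sum_{w\in\mathfrak S_\gamma}T_w,\qquad m_\gamma=u_\gamma x_\gamma .$$
By (2.1), $u_\gamma$ commutes with $T_w$ for $w\in\mathfrak S_\gamma$. In level one, $m_\gamma=x_\gamma$.

For a row-standard tableau $\mathfrak t=\mathfrak t^\gamma d(\mathfrak t)$, put $\tau_{\mathfrak t}=T_{d(\mathfrak t)}$. Let $\mathfrak t|_k$ be the subtableau containing $1,\dots,k$. Write $\mathfrak s\unrhd\mathfrak t$ if $\operatorname{sh}(\mathfrak s|_k)\unrhd\operatorname{sh}(\mathfrak t|_k)$ for all $k$. The numbers of standard tableaux of shapes $\lambda$ and $\lambda/\mu$ are $f^\lambda$ and $f^{\lambda/\mu}$.

Besides elementary facts on cosets of Young subgroups and classical facts on Schur functions [Mac, Ch. I], we use the following results.

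**(Q1)** [AK; K, §7.5]. The elements $L_1^{a_1}\cdots L_N^{a_N}T_w$, with $0\le a_i<\ell$ and $w\in\mathfrak S_N$, form a basis of $H$.

**(Q2)** [DJM, Theorem 3.26; AMR, §6]. The elements $m_{\mathfrak{st}}=\tau_{\mathfrak s}^*m_\lambda\tau_{\mathfrak t}$, with $\lambda\in\Lambda_N$ and $\mathfrak s,\mathfrak t\in\operatorname{Std}(\lambda)$, form a cellular basis of $H$.

In particular, for a dominance upper set $I\subseteq\Lambda_N$, the elements with shape in $I$ span a $*$-stable ideal $H^I$. The Specht module is
$$S(\lambda)=(m_\lambda H+H^{\rhd\lambda})/H^{\rhd\lambda}.$$
For row-standard $\mathfrak t$, put $m_{\mathfrak t}=m_\lambda\tau_{\mathfrak t}+H^{\rhd\lambda}$. The $m_{\mathfrak t}$ with $\mathfrak t$ standard form a basis of $S(\lambda)$. If $\lambda$ is minimal in $I$, then $m_{\mathfrak{st}}\mapsto m_{\mathfrak s}\otimes m_{\mathfrak t}$ is a bimodule isomorphism
$$H^I/H^{I\setminus\{\lambda\}}\cong S(\lambda)^{\rm op}\otimes_R S(\lambda).\tag{2.2}$$

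**(Q3)** [AK; M3; AMR, §6]. Let $\mathcal Z$ be the generic ring $\mathbb Z[q^{\pm1},Q_1,\dots,Q_\ell]$, or $\mathbb Z[Q_1,\dots,Q_\ell]$ in the degenerate case. Over its fraction field $K$, the algebra $H$ is split semisimple, with pairwise non-isomorphic simple modules $S(\lambda)_K$. The restriction of $S(\lambda)_K$ to $H_k$ contains $S(\rho)_K$ exactly $f^{\lambda/\rho}$ times.

Moreover, $S(\lambda)_K$ has a seminormal basis $\{v_{\mathfrak t}:\mathfrak t\in\operatorname{Std}(\lambda)\}$ with these properties:

* If $k$ lies in row $i$, column $j$ and component $s$ of $\mathfrak t$, then $L_k$ acts on $v_{\mathfrak t}$ by the *residue* $q^{j-i}Q_s$, or $Q_s+j-i$ in the degenerate case.
* If $i$ and $i+1$ lie in the same column of $\mathfrak t$, then $v_{\mathfrak t}T_i=-v_{\mathfrak t}$.
* If $\mathfrak ts_i$ is standard, then $v_{\mathfrak t}T_i\in Kv_{\mathfrak t}+K^\times v_{\mathfrak ts_i}$.

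We also use a simple observation repeatedly.

**Rank principle.** *Let $M$ be a submodule of a free $R$-module $F$, and suppose $M$ is free of finite rank $k$. If $k$ elements of $M$ form part of a basis of $F$, then they form a basis of $M$.*

Indeed, the projection onto their span restricts to a surjection $M\to R^k$, and a surjection between free modules of equal finite rank is bijective. Note that sums over pairwise disjoint nonempty subsets of a finite basis always form part of a basis.

## 3. Straightening

A *row tableau* $\mathsf S$ of shape $\lambda$ and type $\gamma$ is a filling of $\lambda$ whose letters are the rows of $\gamma$. The letter $j$ is used $\gamma_j$ times, and letters weakly increase along rows. We identify $\mathsf S$ with the matrix whose entry $\mathsf S_{rj}$ counts the letters $j$ in row $r$.

For matrices with the same row and column sums, define
$$\mathsf U\unrhd\mathsf S\iff\sum_{r'\le r,\ j'\le j}\mathsf U_{r'j'}\ \ge\sum_{r'\le r,\ j'\le j}\mathsf S_{r'j'}\quad\text{for all }r,j.$$
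*This partial order is preserved by transposition.* That symmetry drives the proof in §4.

Call $\mathsf S$ *flagged* if every letter in component $s$ has level at least $s$, for all $s$. When $\lambda$ is a multipartition, call $\mathsf S$ *semistandard* if it is flagged and its columns strictly increase. These tableaux form the set $\operatorname{SStd}(\lambda,\gamma)$.

In a semistandard tableau, the letter $j$ occurs only in rows $r\le j$. So $\operatorname{SStd}(\lambda,\gamma)\ne\emptyset$ implies $\lambda\unrhd\gamma$. Also, $\operatorname{SStd}(\lambda,\lambda)$ contains only the tableau $\mathsf T^\lambda$ whose row $r$ is filled with $r$.

For row-standard $\mathfrak s$, let $\gamma(\mathfrak s)$ be obtained by replacing each entry by its row in $\mathfrak t^\gamma$. Put
$$\tau_{\mathsf S}=\sum_{\mathfrak s\text{ row-standard},\ \gamma(\mathfrak s)=\mathsf S}\tau_{\mathfrak s}.$$
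If $\mathsf S$ is semistandard, all these $\mathfrak s$ are standard. For any $\mathsf S$, the corresponding cosets $\mathfrak S_\lambda d(\mathfrak s)$ make up one double coset $\mathfrak S_\lambda d\,\mathfrak S_\gamma$. Inverting a double coset transposes its matrix. Hence
$$X_{\mathsf S}:=\sum_{w\in\mathfrak S_\lambda d\mathfrak S_\gamma}T_w=x_\lambda\tau_{\mathsf S}=\tau_{\mathsf S^\top}^*x_\gamma.\tag{3.1}$$

**Lemma 3.1.** *Let $\alpha,\beta$ be multicompositions of size at most $N$, and let $w\in\mathfrak S_N$. If $[a_s(\beta)]\subseteq[a_s(\alpha)]w$ for all $s$, then $u_\alpha T_w\in Hu_\beta$.*

*Proof.* Write $a_s=a_s(\alpha)$ and $b_s=a_s(\beta)$. Put $y_s=\prod_{k\le a_s}(L_k-Q_s)$ and $z_s=\prod_{k\le b_s}(L_k-Q_s)$. We show by induction on $p$ that the inclusions for $s\le p$ imply
$$y_2\cdots y_pT_w\in Hz_2\cdots z_p.$$
The case $p=1$ is trivial.

Write $w=vd$, with $v\in\mathfrak S_{a_p}\times\mathfrak S_{N-a_p}$ and $d$ shortest in its coset. Then $d$ is increasing on $[a_p]$, and $[a_p]d\supseteq[b_p]$. So $d$ fixes $[b_p]$ pointwise. It follows that $T_d$ commutes with $z_2,\dots,z_p$, and that $[b_s]\subseteq[a_s]v$ for $s<p$. Also, $T_v$ commutes with $y_p$, and $z_p$ divides $y_p$. Therefore
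$$y_2\cdots y_pT_w=(y_2\cdots y_{p-1}T_v)\,y_pT_d\in Hz_2\cdots z_{p-1}y_pT_d\subseteq Hz_2\cdots z_p.\qquad\square$$

**Lemma 3.2.** *If $\mathsf S$ is a flagged row tableau of shape $\lambda$ and type $\gamma$, then $m_\lambda\tau_{\mathsf S}\in Hm_\gamma$.*

*Proof.* Take $d$ shortest in the double coset in (3.1). Then $X_{\mathsf S}=hT_dx_\gamma$, where $h$ is a sum of elements $T_v$ with $v\in\mathfrak S_\lambda$. The flag condition says that $[a_s(\gamma)]\subseteq[a_s(\lambda)]d$ for all $s$. By Lemma 3.1, $m_\lambda\tau_{\mathsf S}=hu_\lambda T_dx_\gamma\in Hu_\gamma x_\gamma$. $\square$

**Proposition 3.3** (cf. [DJM, Theorem 4.14]). *For every multicomposition $\gamma$ of $N$, the module $Hm_\gamma$ has basis*
$$\{\tau_{\mathfrak t}^*m_\lambda\tau_{\mathsf S}:\lambda\in\Lambda_N,\ \mathfrak t\in\operatorname{Std}(\lambda),\ \mathsf S\in\operatorname{SStd}(\lambda,\gamma)\}.$$

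*Proof.* These elements lie in $Hm_\gamma$ by Lemma 3.2. They are sums over disjoint nonempty subsets of the cellular basis, so they form a basis of an $R$-direct summand of $H$.

It suffices to prove spanning over $\mathcal Z$, since we can then specialise. Because their span is a direct summand, it even suffices to prove spanning over $K$. By semisimplicity, we therefore need only show that
$$\dim S(\lambda)_Km_\gamma\le|\operatorname{SStd}(\lambda,\gamma)|.$$

Write $S(\lambda)_K=\bigoplus V_{\mathsf S}$, where $V_{\mathsf S}\neq0$ is spanned by the $v_{\mathfrak t}$ with $\gamma(\mathfrak t)=\mathsf S$. The element $u_\gamma$ acts diagonally. If $\mathsf S$ is not flagged, then for some $s$ the first node of component $s$ of each such $\mathfrak t$ contains a number $k\le a_s(\gamma)$. Then $v_{\mathfrak t}(L_k-Q_s)=0$, so $V_{\mathsf S}u_\gamma=0$.

The standard $\mathfrak t$ with $\gamma(\mathfrak t)=\mathsf S$ are obtained by choosing a linear extension of the skew diagram occupied by each letter. So they are connected by moves $\mathfrak t\mapsto\mathfrak ts_i$ with $s_i\in\mathfrak S_\gamma$. For such $i$ we have $T_ix_\gamma=qx_\gamma$. By (Q3), it follows that $V_{\mathsf S}x_\gamma=Kv_{\mathfrak t}x_\gamma$ for any one of these $\mathfrak t$.

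Suppose that two vertically adjacent nodes of $\mathsf S$ carry the same letter. A covering pair in a finite poset is consecutive in some linear extension. So we can choose $\mathfrak t$ with entries $i,i+1$ in these nodes. Then $(q+1)v_{\mathfrak t}x_\gamma=0$, and hence $V_{\mathsf S}x_\gamma=0$.

Thus $V_{\mathsf S}m_\gamma$ has dimension at most one, and it vanishes unless $\mathsf S$ is semistandard. $\square$

Now let $\lambda\in\Lambda_N$, and let $\rho\subseteq\lambda$ be a multicomposition of $n$. Let $\delta$ be the composition of $m$ that lists the numbers $\lambda_r-\rho_r$ over the nonempty rows of $\lambda$, in order. A row-standard $\lambda$-tableau in which $1,\dots,n$ occupy $\rho$ amounts to a pair of row-standard tableaux $\mathfrak u,\mathfrak v$ of shapes $\rho,\delta$. Denote it by $\mathfrak u\cup\mathfrak v$.

**Lemma 3.4.** *There is $z_{\lambda/\rho}\in H$ such that, for all such $\mathfrak u$ and $\mathfrak v$,*
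$$m_\lambda\tau_{\mathfrak u\cup\mathfrak v}=z_{\lambda/\rho}\,(m_\rho\tau_{\mathfrak u})\,(x_\delta\tau_{\mathfrak v})'.$$

*Proof.* Let $w=d(\mathfrak t^\rho\cup\mathfrak t^\delta)$. It is shortest in $\mathfrak S_\lambda w$. It is also shortest in $w(\mathfrak S_n\times\mathfrak S_m)$, because $w^{-1}$ increases on $[n]$ and on $[N]\setminus[n]$. Hence $\tau_{\mathfrak u\cup\mathfrak v}=T_w\tau_{\mathfrak u}\tau_{\mathfrak v}'$.

Let $\eta$ be the composition obtained by splitting each $\lambda_r$ into $\rho_r$ and $\lambda_r-\rho_r$. Then $\mathfrak S_\eta w=w(\mathfrak S_\rho\times\mathfrak S_\delta)$, so $x_\eta T_w=T_wx_\rho x_\delta'$. Write $x_\lambda=hx_\eta$, with $h$ a sum of elements $T_v$ for $v\in\mathfrak S_\lambda$. Then
$$m_\lambda T_w=hu_\lambda T_wx_\rho x_\delta'.$$
Finally, $[a_s(\rho)]\subseteq[a_s(\lambda)]w$ for all $s$. By Lemma 3.1 we can write $hu_\lambda T_w=z_{\lambda/\rho}u_\rho$. $\square$

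For $0\le k\le N$ and an upper set $I\subseteq\Lambda_k$, let $Z_I\subseteq S(\lambda)$ be the span of the $m_{\mathfrak s}$ with $\mathfrak s$ standard and $\operatorname{sh}(\mathfrak s|_k)\in I$.

**Lemma 3.5.** (a) *$Z_I$ is stable under $H_k\otimes\mathcal A_{N-k}$.*

(b) *For row-standard $\mathfrak t$, the element $m_{\mathfrak t}$ is a linear combination of the $m_{\mathfrak s}$ with $\mathfrak s$ standard and $\mathfrak s\unrhd\mathfrak t$.*

*Proof.* Both statements specialise, so we work over $\mathcal Z$. Let $e_I$ be the central idempotent of $KH_k$ that generates $KH_k^I$. It projects onto the isotypic components indexed by $I$.

Let $\mathfrak t$ be row-standard, and put $\rho=\operatorname{sh}(\mathfrak t|_k)$. Suppose that $I$ contains every multipartition dominating $\rho$. Proposition 3.3 gives $m_\rho\in H_k^I$. Lemma 3.4, with $n=k$, then gives $m_\lambda\tau_{\mathfrak t}\in HH_k^I$. Thus $m_{\mathfrak t}e_I=m_{\mathfrak t}$.

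In particular, $KZ_I\subseteq S(\lambda)_Ke_I$. Both spaces have dimension $\sum_{\sigma\in I}f^\sigma f^{\lambda/\sigma}$, so
$$Z_I=S(\lambda)\cap S(\lambda)_Ke_I.$$
This proves (a), because $e_I$ commutes with $H_k\otimes\mathcal A_{N-k}$. It also shows that $m_{\mathfrak t}\in Z_I$ for $I=\{\sigma:\sigma\unrhd\operatorname{sh}(\mathfrak t|_k)\}$. Letting $k$ vary gives (b). $\square$

**Corollary 3.6.** *Let $\mathsf S$ be a flagged row tableau of shape $\lambda\in\Lambda_N$ and type $\gamma$ that is not semistandard. Then*
$$m_\lambda\tau_{\mathsf S}\in H^{\rhd\lambda}+\sum_{\mathsf U\in\operatorname{SStd}(\lambda,\gamma),\ \mathsf U\rhd\mathsf S}R\,m_\lambda\tau_{\mathsf U}.$$

*Proof.* By Lemma 3.2, the element lies in $m_\lambda H\cap Hm_\gamma$. By Proposition 3.3 and (Q2), it is congruent modulo $H^{\rhd\lambda}$ to a combination of elements $m_\lambda\tau_{\mathsf U}$ with $\mathsf U$ semistandard.

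Suppose that $\mathsf U$ occurs, and choose $\mathfrak u$ with $\gamma(\mathfrak u)=\mathsf U$. Then $m_{\mathfrak u}$ occurs in the expansion of some $m_{\mathfrak s}$ with $\gamma(\mathfrak s)=\mathsf S$. By Lemma 3.5(b), $\mathfrak u\unrhd\mathfrak s$. Comparing shapes at $k=\sum_{j'\le j}\gamma_{j'}$, for each $j$, gives $\mathsf U\unrhd\mathsf S$. Equality is impossible because $\mathsf S$ is not semistandard. $\square$

All results of this section apply to $\mathcal A_m$, where the flag condition is vacuous.

## 4. The Littlewood–Richardson basis

Put $\iota=\ell^m\binom Nn$.

**Lemma 4.1.** *$H$ is free of rank $\iota$ as a left $P$-module and as a right $P$-module.*

*Proof.* Let $V$ be the span of the monomials in $L_{n+1},\dots,L_N$ with all exponents less than $\ell$. For $f\in V$ and $i>n$, the right side of (2.1) lies in $V$. Hence $V\mathcal A_m'\subseteq\mathcal A_m'V$.

By (Q1), it follows that $H=\sum_dPVT_d$, where $d$ runs over the shortest representatives of the cosets $(\mathfrak S_n\times\mathfrak S_m)d$. This gives a surjection $P^{\oplus\iota}\to H$. Both sides are $R$-free of rank $\ell^NN!$, so it is bijective. Apply $*$ for the right-hand version. $\square$

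Let $\Pi$ be the set of pairs $\pi=(\mu,\nu)$, with $\mu\in\Lambda_n$ and $\nu\vdash m$, under the product of the dominance orders. Put
$$m_\pi=m_\mu x_\nu',\qquad \operatorname{Std}(\pi)=\operatorname{Std}(\mu)\times\operatorname{Std}(\nu),\qquad\tau_{(\mathfrak u,\mathfrak v)}=\tau_{\mathfrak u}\tau_{\mathfrak v}'.$$
The tensor product of the two cellular bases is a cellular basis of $P$. It gives ideals $P^\Omega$ for upper sets $\Omega\subseteq\Pi$. Its cell modules are
$$S(\pi)=S(\mu)\boxtimes S(\nu)=(m_\pi P+P^{\rhd\pi})/P^{\rhd\pi},$$
with bases $m_{\mathfrak w}=m_\pi\tau_{\mathfrak w}+P^{\rhd\pi}$, for $\mathfrak w\in\operatorname{Std}(\pi)$.

### Littlewood–Richardson tableaux

For $\mu\subseteq\lambda$, let $\operatorname{Mat}(\lambda/\mu,\nu)$ be the set of fillings of $\lambda/\mu$ with $\nu_j$ letters $j$ and weakly increasing rows. We view a filling as a matrix $A=(A_{rj})$. Its column sums are $\nu$, and its row sums form the composition $\delta$ of Lemma 3.4 for $\rho=\mu$.

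Call $A$ an *LR tableau with label $(\lambda,\pi)$* if it satisfies both of the following.

* **(C)** The filling of $\lambda/\mu$ strictly increases down columns.
* **(L)** $\sum_{r'\le r}A_{r',j+1}\le\sum_{r'<r}A_{r'j}$ for all $r$ and $j$.

Condition (L) is the usual lattice word condition. It also says exactly that $A^\top$ is a semistandard tableau of shape $\nu$ and type $\delta$.

Place the components of $\lambda/\mu$ from north-east to south-west, with no common rows or columns. This gives an ordinary skew diagram with Schur function $s_{\lambda/\mu}$. By the classical Littlewood–Richardson rule, there are $c^\lambda_{\mu\nu}$ LR tableaux with label $(\lambda,\pi)$.

We need the counting identities
$$f^{\lambda/\mu}=\sum_\nu c^\lambda_{\mu\nu}f^\nu,\qquad f^\lambda=\sum_{\mu,\nu}c^\lambda_{\mu\nu}f^\mu f^\nu,\tag{4.1}$$
$$\sum_\lambda c^\lambda_{\mu\nu}f^\lambda=\iota f^\mu f^\nu.\tag{4.2}$$
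The identities (4.1) follow from $s_{\lambda/\mu}=\sum_\nu c^\lambda_{\mu\nu}s_\nu$. For (4.2), the adjointness of product and coproduct of symmetric functions gives
$$\sum_\lambda c^\lambda_{\mu\nu}\prod_is_{\lambda^{(i)}}[Y_i]=s_\nu[Y_1+\dots+Y_\ell]\prod_is_{\mu^{(i)}}[Y_i].$$
In each alphabet, specialise the power sums by $p_1\mapsto1$ and $p_k\mapsto0$ for $k>1$. The result is $\sum_\lambda c^\lambda_{\mu\nu}f^\lambda/N!=(\ell^mf^\nu/m!)(f^\mu/n!)$, which is (4.2).

### The generators

For a multicomposition $\alpha$ of $n$ and a composition $\beta$ of $m$, define $\alpha\sqcup\beta$ by placing $\beta_j$ in row $(d_0+j,\ell)$. Here $d_0$ is fixed and large enough that these rows follow all nonempty rows of $\alpha$. Then $m_{\alpha\sqcup\beta}=m_\alpha x_\beta'$.

For $A\in\operatorname{Mat}(\lambda/\mu,\nu)$, let $\widehat A$ be the row tableau of shape $\lambda$ and type $\mu\sqcup\nu$ that equals $\mathsf T^\mu$ on $\mu$ and $A$ on $\lambda/\mu$. It is flagged, because the new letters have level $\ell$. Define
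$$g_A=m_\lambda\tau_{\widehat A}.$$
Summing Lemma 3.4 over the $\mathfrak v$ with $\nu(\mathfrak v)=A$, and using (3.1), gives
$$g_A=z_{\lambda/\mu}\,m_\mu X_A',\qquad\text{where } X_A=x_\delta\tau_A=\tau_{A^\top}^*x_\nu\in\mathcal A_m.\tag{4.3}$$
In particular,
$$g_A\in m_\lambda H\cap Hm_\pi.\tag{4.4}$$
Write $\bar g_A$ for the image of $g_A$ in $S(\lambda)$.

The next proposition is the main step. We straighten in $H$ when (C) fails, and in $\mathcal A_m$ when (L) fails. Both operations move $A$ upwards in the same order.

**Proposition 4.2.** *Fix $\lambda\in\Lambda_N$. The elements $\bar g_A\tau_{\mathfrak w}$ form a basis of $S(\lambda)$, where $\pi$ runs over $\Pi$, $A$ over the LR tableaux with label $(\lambda,\pi)$, and $\mathfrak w$ over $\operatorname{Std}(\pi)$.*

*Proof.* By (4.1) there are $f^\lambda$ such elements. So it suffices to show that their span $Y$ is $S(\lambda)$.

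We prove that $Z_{\unrhd\mu}\subseteq Y$ by downward induction on $\mu\in\Lambda_n$. We may assume that $Z_{\rhd\mu}\subseteq Y$ and that $\mu\subseteq\lambda$. Fix $\mathfrak u\in\operatorname{Std}(\mu)$. By Lemma 3.4 there is a linear map
$$\phi:x_\delta\mathcal A_m\to S(\lambda),\qquad y\mapsto z_{\lambda/\mu}m_\mu\tau_{\mathfrak u}y'+H^{\rhd\lambda},$$
whose image contains every $m_{\mathfrak t}$ with $\mathfrak t|_n=\mathfrak u$. It is enough to show that this image lies in $Y$.

Apply Proposition 3.3 in level one, followed by $*$. It shows that $x_\delta\mathcal A_m$ has the basis
$$\{X_A\tau_{\mathfrak v}:\nu\vdash m,\ A\in\operatorname{Mat}(\lambda/\mu,\nu)\text{ satisfies (L)},\ \mathfrak v\in\operatorname{Std}(\nu)\}.\tag{4.5}$$
These elements have disjoint supports in the cellular basis of $\mathcal A_m$. Hence $x_\delta\mathcal A_m\cap\mathcal A_m^{\rhd\nu}$ is spanned by the members of (4.5) whose partition strictly dominates $\nu$.

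We claim that
$$\phi(X_A\tau_{\mathfrak v})=\bar g_A\tau_{\mathfrak u}\tau_{\mathfrak v}'\in Y$$
for all $\nu$, all $A\in\operatorname{Mat}(\lambda/\mu,\nu)$ and all $\mathfrak v\in\operatorname{Std}(\nu)$. The equality follows from (4.3). To prove membership in $Y$, use downward induction on $\nu$ and, for fixed $\nu$, downward induction on $A$. If $A$ is an LR tableau, the claim holds by the definition of $Y$.

*Suppose that (L) fails.* Then $A^\top$ is not semistandard. Apply Corollary 3.6 to $A^\top$ in $\mathcal A_m$, and then apply $*$. Since transposition preserves the order, we obtain
$$X_A=\sum_{B\rhd A}r_BX_B+y,\qquad r_B\in R,\quad y\in\mathcal A_m^{\rhd\nu}.$$
All the other terms lie in $x_\delta\mathcal A_m$, so $y$ does too. Thus $y\tau_{\mathfrak v}\in x_\delta\mathcal A_m\cap\mathcal A_m^{\rhd\nu}$, and $\phi(y\tau_{\mathfrak v})\in Y$ by the induction on $\nu$. Each $\phi(X_B\tau_{\mathfrak v})$ lies in $Y$ by the induction on $A$.

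*Suppose that (C) fails.* Then $\widehat A$ is flagged but not semistandard. By Corollary 3.6, $\bar g_A$ is a combination of the images of elements $m_\lambda\tau_{\mathsf U}$, with $\mathsf U$ semistandard and $\mathsf U\rhd\widehat A$. The letters of $\mathsf U$ that come from $\mu$ form a semistandard tableau of type $\mu$ and of some shape $\rho\unrhd\mu$. There are two cases.

* If $\rho\rhd\mu$, the term lies in $Z_{\rhd\mu}$. By Lemma 3.5(a), it stays in $Z_{\rhd\mu}\subseteq Y$ after multiplication by $\tau_{\mathfrak u}\tau_{\mathfrak v}'$.
* If $\rho=\mu$, then $\mathsf U=\widehat B$ for some $B\in\operatorname{Mat}(\lambda/\mu,\nu)$. Subtracting the common contribution of $\mathsf T^\mu$ from the partial sums shows that $B\rhd A$. So $\bar g_B\tau_{\mathfrak u}\tau_{\mathfrak v}'\in Y$ by the induction on $A$.

This proves the claim. By (4.5), the image of $\phi$ lies in $Y$. $\square$

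For an LR tableau $A$ with label $(\lambda,\pi)$, define
$$b^A_{\mathfrak{tw}}=\tau_{\mathfrak t}^*\,g_A\,\tau_{\mathfrak w},\qquad\mathfrak t\in\operatorname{Std}(\lambda),\quad\mathfrak w\in\operatorname{Std}(\pi).$$

**Theorem 4.3.** *The elements $b^A_{\mathfrak{tw}}$ form an $R$-basis $\mathcal B$ of $H$. For all upper sets $I\subseteq\Lambda_N$ and $\Omega\subseteq\Pi$:*

1. *the elements with $\lambda\in I$ form a basis of $H^I$;*
2. *the elements with $\pi\in\Omega$ form a basis of $HP^\Omega$.*

*Proof.* Under (2.2), $b^A_{\mathfrak{tw}}$ maps to $m_{\mathfrak t}\otimes\bar g_A\tau_{\mathfrak w}$. For fixed $\lambda$, these images form a basis by Proposition 4.2. Induction on $|I|$ proves (1), and in particular $\mathcal B$ is a basis.

By (4.4), the elements with $\pi\in\Omega$ lie in $HP^\Omega$. By (4.2), their number is
$$\sum_{(\mu,\nu)\in\Omega}f^\mu f^\nu\sum_\lambda c^\lambda_{\mu\nu}f^\lambda=\iota\sum_{(\mu,\nu)\in\Omega}(f^\mu f^\nu)^2=\iota\operatorname{rank}P^\Omega.$$
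By Lemma 4.1, $HP^\Omega\cong H\otimes_PP^\Omega$ is $R$-free of this rank. The rank principle proves (2). $\square$

## 5. Proofs of Theorems 1 and 2

Let $A$ be an LR tableau with label $(\lambda,\pi)$, and let $h\in H$ and $p\in P$. Write
$$m_{\mathfrak t}h=\sum_{\mathfrak s}r_{\mathfrak s}m_{\mathfrak s}\ \text{ in }S(\lambda),\qquad m_{\mathfrak w}p=\sum_{\mathfrak x}\tilde r_{\mathfrak x}m_{\mathfrak x}\ \text{ in }S(\pi).$$
Since $g_A\in m_\lambda H\cap Hm_\pi$, we obtain
$$h^*b^A_{\mathfrak{tw}}-\sum_{\mathfrak s}r_{\mathfrak s}b^A_{\mathfrak{sw}}\in H^{\rhd\lambda}\cap HP^{\unrhd\pi},\tag{5.1}$$
$$b^A_{\mathfrak{tw}}\,p-\sum_{\mathfrak x}\tilde r_{\mathfrak x}b^A_{\mathfrak{tx}}\in H^{\unrhd\lambda}\cap HP^{\rhd\pi}.\tag{5.2}$$
By Theorem 4.3, both intersections are spanned by members of $\mathcal B$ whose labels are strictly greater than $(\lambda,\pi)$ in the product order.

**Proof of Theorem 2.** List all LR tableaux as $A_1,A_2,\dots$, with greater labels first. By (5.1) and (5.2), the members of $\mathcal B$ belonging to $A_1,\dots,A_i$ span a sub-bimodule. The same formulas show that $b^{A_i}_{\mathfrak{tw}}\mapsto m_{\mathfrak t}\otimes m_{\mathfrak w}$ identifies the $i$th factor with $S(\lambda)^{\rm op}\otimes S(\pi)$, where $(\lambda,\pi)$ is the label of $A_i$. $\square$

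**Proof of Theorem 1(a).** Fix $\pi=(\mu,\nu)$. By Lemma 4.1,
$$E:=S(\pi)\otimes_PH\cong(m_\pi H+P^{\rhd\pi}H)/P^{\rhd\pi}H,$$
and $E$ is $R$-free of rank $\iota f^\mu f^\nu$. Consider the elements
$$\boxed{\,e^A_{\mathfrak t}=g_A^*\tau_{\mathfrak t}+P^{\rhd\pi}H\,}$$
where $\lambda\in\Lambda_N$, $A$ is an LR tableau with label $(\lambda,\pi)$, and $\mathfrak t\in\operatorname{Std}(\lambda)$.

They lie in $E$ by (4.4). By Theorem 4.3(2) and $*$, they form part of a basis of $H/P^{\rhd\pi}H$. By (4.2), their number is the rank of $E$. So they form a basis of $E$.

Applying $*$ to (5.1) shows that $e^A_{\mathfrak t}h-\sum_{\mathfrak s}r_{\mathfrak s}e^A_{\mathfrak s}$ lies in both $E$ and the image of $H^{\rhd\lambda}$. By Theorem 4.3, it is therefore a combination of elements $e^B_{\mathfrak s}$ with $\operatorname{sh}(\mathfrak s)\rhd\lambda$.

List the LR tableaux for $\pi$ as $A_1,A_2,\dots$, with more dominant outer shapes first. Let $E_i$ be the span of the $e^{A_j}_{\mathfrak t}$ with $j\le i$. Then $E_i$ is a submodule. If $A_i$ has outer shape $\lambda$, the map $m_{\mathfrak t}\mapsto e^{A_i}_{\mathfrak t}+E_{i-1}$ is an isomorphism $S(\lambda)\cong E_i/E_{i-1}$. $\square$

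**Proof of Theorem 1(b).** Use the basis of Proposition 4.2. By (5.2) with $\mathfrak t=\mathfrak t^\lambda$, the difference $\bar g_A\tau_{\mathfrak w}p-\sum_{\mathfrak x}\tilde r_{\mathfrak x}\bar g_A\tau_{\mathfrak x}$ involves only basis elements with strictly greater $\pi$. Listing the LR tableaux of outer shape $\lambda$ with greater $\pi$ first gives the filtration. $\square$

**Proof of Theorem 1(c).** Put $m=m_1+\dots+m_k$. Pass between $\mathcal A_{m_1}\otimes\dots\otimes\mathcal A_{m_k}$ and $\mathcal A_m$ by repeated use of (a) or (b) in level one. Pass between $P$ and $H$ by (a) or (b) in level $\ell$. All the functors involved are exact, by Lemma 4.1 and because Specht modules are $R$-free. The resulting multiplicity is
$$\sum_\nu c^\lambda_{\mu\nu}\langle s_\nu,s_{\nu^1}\cdots s_{\nu^k}\rangle=\langle s_{\lambda/\mu},s_{\nu^1}\cdots s_{\nu^k}\rangle.\qquad\square$$

**Examples.** For $m=1$, an LR tableau is an addable node $\alpha$ of $\mu$. Then $g_A^*\tau_{\mathfrak t}$ is Mathas's basis element $m_{(\mathsf T^\mu\cup\alpha)\mathfrak t}$.

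For $\ell=3$, $n=0$ and $\nu=(2,1)$, the induced module has rank $54$. Its factors are:

* the three Specht modules with a single nonempty component $(2,1)$, each of rank $2$;
* the twelve with nonempty components of sizes $2$ and $1$, each of rank $3$;
* two copies of $S((1),(1),(1))$, each of rank $6$.

## 6. Weyl modules

Let $\Gamma\supseteq\Lambda_N$ be a finite set of multicompositions of $N$. The cyclotomic Schur algebra can be written as
$$\mathcal S(\Gamma)=\bigoplus_{\alpha,\beta\in\Gamma}(m_\alpha H\cap Hm_\beta),\qquad(h_1m_\beta)\circ(m_\beta h_2)=h_1m_\beta h_2,$$
where products with different inner indices are zero. This is the description of $\operatorname{End}_H(\bigoplus_\alpha m_\alpha H)$ in [DJM, §§5–6]. We take it as the definition in both the degenerate and non-degenerate cases.

By Proposition 3.3 and its image under $*$, the $(\alpha,\beta)$ summand has basis $\tau_{\mathsf S}^*m_\lambda\tau_{\mathsf T}$. Here $\mathsf S$ and $\mathsf T$ are semistandard, of a common shape $\lambda$ and of types $\alpha$ and $\beta$. Intersecting each summand with $H^I$ gives an ideal $\mathcal S^I$. Let $1_\alpha$ be the idempotent $m_\alpha$ in the $(\alpha,\alpha)$ summand. The Weyl module is
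$$\Delta(\lambda)=1_\lambda\mathcal S/1_\lambda\mathcal S^{\rhd\lambda},$$
and the images of the $m_\lambda\tau_{\mathsf T}$ form a basis of it.

Choose such a set $\Gamma_n$ for $H_n$, and such a set $\Gamma'_m$ of compositions for $\mathcal A_m$. Assume that $\Gamma$ contains all $\alpha\sqcup\beta$ with $\alpha\in\Gamma_n$ and $\beta\in\Gamma_m'$. Put
$$\mathcal S=\mathcal S(\Gamma),\qquad\mathcal L=\mathcal S(\Gamma_n)\otimes\mathcal S(\Gamma_m'),\qquad e=\sum_{\alpha,\beta}1_{\alpha\sqcup\beta}.$$
Since $m_{\alpha\sqcup\beta}=m_\alpha x_\beta'$, the rule $a\otimes b\mapsto ab'$ defines an algebra homomorphism $\mathcal L\to e\mathcal Se$. Define
$$\operatorname{Res}M=Me,\qquad\operatorname{Ind}M=M\otimes_{\mathcal L}e\mathcal S.$$

The tensor product basis gives ideals $\mathcal L^\Omega$, and
$$\Delta(\pi):=\Delta(\mu)\boxtimes\Delta(\nu)=1_\pi\mathcal L/1_\pi\mathcal L^{\rhd\pi},\qquad 1_\pi=1_\mu\otimes1_\nu.$$
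Theorem 3 asserts that $\operatorname{Ind}\Delta(\pi)$ is filtered by the $\Delta(\lambda)$, and that $\operatorname{Res}\Delta(\lambda)$ is filtered by the $\Delta(\pi)$, with multiplicities $c^\lambda_{\mu\nu}$.

**Proof of Theorem 3.** By (4.4), we may regard $g_A$ as an element of $1_\lambda\mathcal S1_{\mu\sqcup\nu}$. Fix $\gamma\in\Gamma$, $\alpha\in\Gamma_n$ and $\beta\in\Gamma'_m$. Consider the elements
$$\tau_{\mathsf T}^*g_A\tau_{\mathsf U}\tau_{\mathsf V}'=(\tau_{\mathsf T}^*m_\lambda)\circ g_A\circ(m_\pi\tau_{\mathsf U}\tau_{\mathsf V}')\ \in\ m_\gamma H\cap Hm_{\alpha\sqcup\beta}.\tag{6.1}$$
Here $A$ is any LR tableau, $(\lambda,\pi)$ is its label, and $\mathsf T\in\operatorname{SStd}(\lambda,\gamma)$, $\mathsf U\in\operatorname{SStd}(\mu,\alpha)$, $\mathsf V\in\operatorname{SStd}(\nu,\beta)$.

These elements are sums over disjoint nonempty subsets of $\mathcal B$. Splitting a semistandard tableau into its $\alpha$-letters and its $\beta$-letters gives
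$$|\operatorname{SStd}(\lambda,\alpha\sqcup\beta)|=\sum_{\mu,\nu}c^\lambda_{\mu\nu}\,|\operatorname{SStd}(\mu,\alpha)|\,|\operatorname{SStd}(\nu,\beta)|.$$
By the rank principle, the elements (6.1) form a basis of $m_\gamma H\cap Hm_{\alpha\sqcup\beta}$. Letting $\gamma,\alpha,\beta$ vary gives a basis of $\mathcal Se$.

By Theorem 4.3(1), $\mathcal S^Ie$ is spanned by the elements (6.1) with $\lambda\in I$. Likewise, $\mathcal Se\circ\mathcal L^\Omega$ is spanned by those with $\pi\in\Omega$. Indeed, it contains them by (6.1). Conversely, each of its summands lies in $HP^\Omega$, so Theorem 4.3(2) excludes all other basis elements.

*Restriction.* It follows that $\Delta(\lambda)e$ has basis $g_A\circ(m_\pi\tau_{\mathsf U}\tau_{\mathsf V}')$, where $A$ has outer shape $\lambda$. For each such $A$, consider the $\mathcal L$-homomorphism
$$1_\pi\mathcal L\to\Delta(\lambda)e,\qquad y\mapsto g_A\circ y.$$
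It sends $1_\pi\mathcal L^{\rhd\pi}$ into the span of the basis elements with greater $\pi$. It sends the remaining basis elements of $1_\pi\mathcal L$ bijectively to those belonging to $A$. So listing the $A$ with greater $\pi$ first gives a filtration with one factor $\Delta(\pi)$ for each $A$.

*Induction.* By right exactness,
$$\operatorname{Ind}\Delta(\pi)=1_\pi\mathcal S/(1_\pi\mathcal L^{\rhd\pi}\circ\mathcal S).$$
Applying $*$ to the basis (6.1) shows that this quotient has basis $g_A^*\circ(m_\lambda\tau_{\mathsf T})$, where $A$ has label $(\lambda,\pi)$ and $\lambda$ varies. For each such $A$, consider the $\mathcal S$-homomorphism
$$1_\lambda\mathcal S\to\operatorname{Ind}\Delta(\pi),\qquad y\mapsto g_A^*\circ y.$$
It sends $1_\lambda\mathcal S^{\rhd\lambda}$ into the span of the basis elements with greater $\lambda$. It sends the $m_\lambda\tau_{\mathsf T}$ bijectively to the basis elements belonging to $A$. So listing the $A$ with greater $\lambda$ first gives a filtration with one factor $\Delta(\lambda)$ for each $A$. $\square$

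## 7. A graded complement

Let $C$ be the centraliser of $H_n$ in $H$. It acts on $F=S(\mu)\otimes_{H_n}H$ by $c(v\otimes h)=v\otimes ch$.

By the *graded case* we mean that $R$ is a field and that either $q\ne1$ and all $Q_s\in q^{\mathbb Z}$, or $H$ is degenerate and all $Q_s\in\mathbb Z1_R$. In this case we quote the following.

**(Q4)** [BK2; BKW; HM1, §5]. The algebra $H$ is $\mathbb Z$-graded, with $H_n$ a graded subalgebra. It has a cellular basis $\{\psi_{\mathfrak{st}}\}$, with $\psi_{\mathfrak{st}}$ homogeneous of degree $\deg\mathfrak s+\deg\mathfrak t$, whose cell modules are the graded Specht modules. For $\mathfrak s,\mathfrak t\in\operatorname{Std}(\lambda)$,
$$\psi_{\mathfrak{st}}\in R^\times m_{\mathfrak{st}}+\sum_{\substack{\mathfrak u\unrhd\mathfrak s,\ \mathfrak v\unrhd\mathfrak t\\(\mathfrak u,\mathfrak v)\ne(\mathfrak s,\mathfrak t)}}Rm_{\mathfrak{uv}}+H^{\rhd\lambda}.$$
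Also, $\psi_{\mathfrak{st}}$ is a generalised eigenvector for left multiplication by $L_k$, with eigenvalue the residue of $k$ in $\mathfrak s$.

Here $\deg\mathfrak t=\sum_kd_k$, where $d_k$ is the number of addable nodes minus the number of removable nodes of $\operatorname{sh}(\mathfrak t|_k)$ that have the same residue as $k$ and lie in later rows. For a standard tableau $\mathfrak y$ of shape $\lambda/\mu$ with entries $n+1,\dots,N$, put $\deg\mathfrak y=\sum_{k>n}d_k$. Let $e(\mathbf j)\in C$ be the degree-zero idempotent projecting onto the generalised eigenspace of $(L_{n+1},\dots,L_N)$ with eigenvalues $\mathbf j$.

**Theorem 4.** *Over any $R$, the $(C,H)$-bimodule $F$ has a filtration with factors $D_{\lambda/\mu}\otimes_RS(\lambda)$, one for each $\lambda\supseteq\mu$, with more dominant $\lambda$ occurring lower. Here $D_{\lambda/\mu}$ is a $C$-module that is $R$-free of rank $f^{\lambda/\mu}$.*

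*In the graded case the filtration is graded. The space $e(\mathbf j)D_{\lambda/\mu}$ has a homogeneous basis indexed by the standard $\lambda/\mu$-tableaux $\mathfrak y$ with residue sequence $\mathbf j$, in degrees $\deg\mathfrak y$. For every homogeneous idempotent $\varepsilon\in C$, the module $\varepsilon F$ has a graded Specht filtration.*

The theorem of [HM2] is the case $m=1$, $\varepsilon=e(j)$. The statement is an induction counterpart of Muth's restriction filtration [Mu].

*Proof.* Put $U_0=H_n^{\rhd\mu}H$ and $U=m_\mu H+U_0$. These are $(C,H)$-sub-bimodules of $H$. Since $H$ is free over $H_n$ of rank $\iota\, m!$, we have $F\cong U/U_0$. For the same reason, $U_0$ and $U$ are $R$-free, with
$$\operatorname{rank}U_0=\iota\, m!\sum_{\rho\rhd\mu}(f^\rho)^2,\qquad\operatorname{rank}U=\operatorname{rank}U_0+\iota\, m!\,f^\mu.$$

Define sets of standard tableaux of size $N$ by
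$$\Sigma_0=\{\mathfrak s:\operatorname{sh}(\mathfrak s|_n)\rhd\mu\},\qquad\Sigma=\Sigma_0\cup\{\mathfrak s:\mathfrak s|_n=\mathfrak t^\mu\}.$$
By Lemma 3.4 and $*$, we have $m_{\mathfrak{st}}\in U_0$ for $\mathfrak s\in\Sigma_0$, and $m_{\mathfrak{st}}\in U$ for $\mathfrak s\in\Sigma$. For fixed $\mathfrak u\in\operatorname{Std}(\rho)$, the number of pairs $(\mathfrak s,\mathfrak t)$ with $\mathfrak s|_n=\mathfrak u$ is
$$\sum_\lambda f^{\lambda/\rho}f^\lambda=\iota\, m!\,f^\rho,$$
by (4.1) and (4.2). By the rank principle, these elements form bases of $U_0$ and $U$.

Choose a maximal chain of upper sets $I\subseteq\Lambda_N$, and filter $U/U_0$ by the images of the $U\cap H^I$. The factor at the step that adds $\lambda$ is $\bar U/\bar U_0$, where $\bar U$ and $\bar U_0$ are the images of $U\cap H^I$ and $U_0\cap H^I$ in (2.2). The bases just found show that
$$\bar U=Y\otimes S(\lambda),\qquad\bar U_0=Y_0\otimes S(\lambda),$$
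where $Y$ and $Y_0$ are spanned by the $m_{\mathfrak s}$ of shape $\lambda$ with $\mathfrak s\in\Sigma$ and $\mathfrak s\in\Sigma_0$, respectively. Since $\bar U$ and $\bar U_0$ are $C$-stable, so are $Y$ and $Y_0$. Take $D_{\lambda/\mu}=Y/Y_0$.

In the graded case, (Q4) shows that $H^I$, $U_0$ and $U=\psi_{\mathfrak t^\mu\mathfrak t^\mu}H+U_0$ are homogeneous. The isomorphism $F\to U/U_0$ raises degrees by $\deg\mathfrak t^\mu$.

Both $\Sigma$ and $\Sigma_0$ are upward closed under dominance, because $\mathfrak t^\mu$ is the most dominant standard $\mu$-tableau. So, by (Q4), we may replace $m_{\mathfrak{st}}$ by $\psi_{\mathfrak{st}}$ in the bases of $\bar U$ and $\bar U_0$, and use the version of (2.2) for the $\psi$-basis. The factor then has basis $\psi_{\mathfrak{st}}$, where $\mathfrak s$ consists of $\mathfrak t^\mu$ and a skew tableau $\mathfrak y$. In the grading of $F$, this element has degree $\deg\mathfrak y+\deg\mathfrak t$. The idempotent $e(\mathbf j)$ fixes it if $\mathfrak y$ has residue sequence $\mathbf j$, and kills it otherwise.

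Finally, multiplication by $\varepsilon$ is exact, and $\varepsilon D_{\lambda/\mu}\otimes S(\lambda)$ is a direct sum of shifts of $S(\lambda)$. $\square$
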